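\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[text={15cm,23cm},centering]{geometry}

\setenumerate{leftmargin=*,itemsep=3pt,label=\textup{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Fer}{\mathsf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Virasoro Subalgebras of Arbitrary Algebraic Central Charge}
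\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a rational vertex operator algebra whose conformal vector is a sum of two commuting Virasoro vectors. The two central charges can be irrational, as was discovered by Halpern and his collaborators, and we solve the inverse problem for these numbers. A complex number occurs in a level one orthogonal affine vertex operator algebra if and only if it is algebraic. No further values occur in any vertex operator algebra of strong CFT type that is defined over the algebraic numbers. Moreover, every real algebraic number becomes the central charge of a unitary summand once a sufficiently large integer is added to it. The proof reduces the Virasoro relations for a family of four-fermion fields to a weighting problem on hypergraphs, whose only stable obstruction is a Dehn invariant.
\end{abstract}

\maketitle

\section{Introduction}

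Let $\V$ be a vertex operator algebra of CFT type with conformal vector $\omega$. A \emph{semi-conformal vector} of $\V$ is a vector $e$ of weight $2$ which is annihilated by $L_1$ and whose modes satisfy the Virasoro relations, with some central charge $c(e)$. Such a vector splits $\omega$ into two commuting Virasoro vectors, $e$ and $\omega-e$, and it determines two subalgebras of $\V$ which are each other's commutants \cite{GKO,FZ}. The central charge of a $C_2$-cofinite vertex operator algebra is a rational number \cite{AM,DLM,M3}, but this places no such restriction on $c(e)$. We ask which numbers $c(e)$ can occur.

We first describe what is known about this question.

\subsection{From cosets to irrational conformal field theory}

The oldest semi-conformal vectors are the Sugawara vectors of affine subalgebras and their differences. At positive integer levels they have rational central charges. Goddard, Kent and Olive \cite{GKO} obtained in this way all the values $c<1$ that unitarity allows \cite{FQS}.

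Halpern and Kiritsis \cite{HK}, and independently Morozov, Perelomov, Rosly, Shifman and Turbiner \cite{MPRST}, considered arbitrary quadratic expressions in the currents of an affine algebra. The Virasoro relations for such an \emph{affine-Virasoro construction} form a system of quadratic equations, the Virasoro master equation. It was soon found to have unitary solutions with irrational central charge \cite{HKOPY}. A well-known example has $c=2(1-1/\sqrt{61})$ and lives on $\mathfrak{sl}_3$ at level $5$. Large families of solutions on $\so_n$ were attached to graphs by Halpern and Obers \cite{HO}, and the resulting theory is reviewed in \cite{HKOC}. In the vertex-algebraic literature, the same objects appear as idempotents of Griess algebras \cite{M1,DLMN} and as points of the varieties of semi-conformal vectors of Chu and Lin \cite{CL}.

There is one general constraint. The solutions are the critical points of a cubic function, and the central charges are its critical values \cite{GHKO}. They are therefore algebraic whenever the structure constants are. In the other direction there are individual solutions and families of solutions, but we know of no earlier result that realizes a prescribed algebraic number, or even a prescribed number field.

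\subsection{Results}

We show that algebraicity is the only constraint. One series of ambient algebras is enough. Let $\V(n)$ be the even part of the vertex operator superalgebra of $n$ real free fermions. For $n\geq5$ this is the simple affine vertex operator algebra of $\so_n$ at level $1$. It is unitary, rational and $C_2$-cofinite.

\subsubsection{Central charges}

\begin{thm}\label{thm:complex}
For $c\in\CC$, the following are equivalent:
\begin{enumerate}
\item $c$ is algebraic.
\item $c$ is the central charge of a semi-conformal vector of $\V(n)$, for some $n$.
\item $c$ is the central charge of a semi-conformal vector of some vertex operator algebra of strong CFT type that is defined over $\Qbar$.
\end{enumerate}
\end{thm}

The class in (3) contains all lattice vertex operator algebras and all affine vertex operator algebras at non-critical algebraic levels.

\subsubsection{Unitary central charges}

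A semi-conformal vector of a unitary vertex operator algebra is called \emph{unitary} if its modes satisfy $(L^e_m)^\dagger=L^e_{-m}$. Its central charge is then real and non-negative, so the analogue of Theorem~\ref{thm:complex} has to allow for a shift.

\begin{thm}\label{thm:unitary}
A real number $\gamma$ is algebraic if and only if there is an integer $N$ such that $\gamma+N$ is the central charge of a unitary semi-conformal vector of some $\V(n)$. In this case, every sufficiently large integer $N$ has this property.
\end{thm}

In particular, every real number field is generated by a unitary central charge. Such central charges need be neither totally real nor expressible by radicals (Corollary~\ref{cor:fields}).

\subsubsection{A Dehn invariant}

Our vectors are linear combinations of the conformal vectors of the individual fermions and of products of four fermions. Vectors of this shape are familiar from Miyamoto's code vertex operator algebras \cite{M2}, and their bosonic counterparts appear in \cite{Ki,DHS,DLMN}. We require that two of the quartic terms share at most one fermion. If the $i$-th conformal vector has coefficient $\frac12(1+b_i)$, then the equations that we have to solve imply
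\begin{equation}\label{eq:dehnintro}
\sum_i(1-b_i^2)\otimes b_i=0\qquad\text{in }\CC\otimes_\QQ\CC.
\end{equation}
The left-hand side has the form of Dehn's invariant of a polyhedron \cite{De}. Our main step, Theorem~\ref{thm:dehn}, is a converse. Any list of numbers of modulus less than $1$ that satisfies \eqref{eq:dehnintro} extends to a solution after pairs $\{x,-x\}$ are appended, and the solution can be made unitary if the numbers are real. Additive relations are encoded there by incidences, in the manner of von Staudt. It then remains to solve \eqref{eq:dehnintro} in a number field with $\sum_ib_i$ prescribed.

\subsubsection{What is not proved}

Theorem~\ref{thm:unitary} determines the unitary central charges modulo $\ZZ$. It does not determine the least admissible $N$, and we do not know whether the unitary central charges are dense in any interval (see Remark~\ref{rem:finite}). Our vectors are quadratic in the currents, but we work in the simple affine algebra. They therefore solve the master equation modulo the null vectors of level $1$, and we make no claim about lifts to the universal affine algebra.

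\subsection{Organization}

Section~\ref{sec:background} recalls the facts that we need about semi-conformal vectors and free fermions. In Section~\ref{sec:config}, we translate the Virasoro relations into a combinatorial problem and give examples. Section~\ref{sec:dehn} solves this problem, and Section~\ref{sec:charges} deduces the two theorems above.

\section{Background}\label{sec:background}

The results of this section are known. We include the short proofs in order to fix normalizations.

\subsection{Semi-conformal vectors}

Write $Y(x,z)=\sum_mx_{(m)}z^{-m-1}$. A vertex operator algebra $\V$ is of \emph{strong CFT type} if $\V=\bigoplus_{m\geq0}\V_m$, $\V_0=\CC\vac$ and $L_1\V_1=0$. It then has a unique invariant bilinear form with $(\vac,\vac)=1$, and this form is symmetric \cite{Li}. We shall use skew-symmetry in the form
\begin{equation}\label{eq:skew}
x_{(m)}y=\sum_{j\geq0}\frac{(-1)^{m+j+1}}{j!}\,L_{-1}^j\,y_{(m+j)}x.
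\end{equation}
For $e\in\V_2$, put $L^e_m=e_{(m+1)}$.

\begin{lemma}[\cite{M1}]\label{lem:idempotent}
Let $\V$ be of strong CFT type and let $e\in\V_2$. The $L^e_m$ satisfy the Virasoro relations if and only if $e_{(1)}e=2e$. The central charge is then given by $e_{(3)}e=\frac12c(e)\vac$.
\end{lemma}

\begin{proof}
The Virasoro relations give $e_{(1)}e=L^e_0L^e_{-2}\vac=2e$. Conversely, assume that $e_{(1)}e=2e$. The grading shows that $e_{(3)}e\in\CC\vac$ and that $e_{(m)}e=0$ for $m\geq4$. Now \eqref{eq:skew} with $m=2$ gives $e_{(2)}e=0$, and with $m=0$ it gives $e_{(0)}e=L_{-1}e$. These are the coefficients of the Virasoro operator product expansion.
\end{proof}

We say that $\V$ is \emph{defined over $\Qbar$} if it has a homogeneous basis, containing $\vac$, in which the structure constants and the coordinates of $\omega$ are algebraic. The next result is the critical value argument mentioned in the introduction.

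\begin{prop}\label{prop:algebraic}
If $\V$ is of strong CFT type and is defined over $\Qbar$, then every semi-conformal vector of $\V$ has algebraic central charge.
\end{prop}

\begin{proof}
Let $P=\V_2\cap\ker L_1$. For $x\in P$, the adjoint of $x_{(m)}$ is $x_{(2-m)}$. Hence $x_{(3)}y=(x,y)\vac$ for $y\in\V_2$, and the trilinear form
\[
\tau(x,y,u)=(x_{(1)}y,u)
\]
on $P$ is symmetric in $y$ and $u$. By \eqref{eq:skew}, $x_{(1)}y-y_{(1)}x$ lies in $L_{-1}\V_1$, which is orthogonal to $P$. Thus $\tau$ is totally symmetric. The space $P$ and both forms are defined over $\Qbar$.

Let $e\in P$ be semi-conformal, so that $\tau(e,e,u)=2(e,u)$ for all $u\in P$ and $c(e)=2(e,e)$. Let $D$ be a derivation of the field $\CC$. It annihilates $\Qbar$, and we let it act on $P$ through the coordinates in a basis defined over $\Qbar$. Applying $D$ to $\tau(e,e,e)=2(e,e)$ gives
\[
6(e,De)=3\tau(e,e,De)=4(e,De).
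\]
Therefore $Dc(e)=4(e,De)=0$. A complex number that is annihilated by every derivation of $\CC$ is algebraic.
\end{proof}

\subsection{Free fermions}\label{sec:fermions}

Let $I$ be an ordered set with $n$ elements. The vertex operator superalgebra $\Fer(n)$ is generated by odd fields
\[
\psi_i(z)=\sum_{r\in\ZZ+1/2}\psi_i(r)z^{-r-1/2},\qquad
\psi_i(r)\psi_j(s)+\psi_j(s)\psi_i(r)=\delta_{ij}\delta_{r+s,0}\qquad(i,j\in I).
\]
It has a positive-definite Hermitian form for which $\psi_i(r)^\dagger=\psi_i(-r)$. Its conformal vector is $\sum_i\omega_i$, where the
\[
\omega_i=\tfrac12\psi_i(-\tfrac32)\psi_i(-\tfrac12)\vac
\]
are commuting Virasoro vectors of central charge $\frac12$. The even part $\V(n)$ is of strong CFT type and is defined over $\Qbar$. See \cite{Kac} for these facts.

For a subset $E=\{i<j<k<l\}$ of $I$, put
\[
\psi_E=\psi_i(-\tfrac12)\psi_j(-\tfrac12)\psi_k(-\tfrac12)\psi_l(-\tfrac12)\vac,
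\qquad\text{so that}\qquad
Y(\psi_E,z)=\psi_i(z)\psi_j(z)\psi_k(z)\psi_l(z).
\]
The vectors $\omega_i$ and $\psi_E$ lie in $\V(n)_2$ and are annihilated by $L_1$. Reversing the order of four anticommuting factors produces no sign, so
\begin{equation}\label{eq:hermitian}
(x_{(m+1)})^\dagger=x_{(-m+1)}\qquad\text{for }x=\omega_i\text{ and for }x=\psi_E.
\end{equation}

\begin{lemma}\label{lem:products}
The following relations hold:
\begin{enumerate}
\item $(\omega_i)_{(1)}\omega_j=2\delta_{ij}\omega_i$ and $(\omega_i)_{(3)}\omega_j=\frac14\delta_{ij}\vac$.
\item $(\omega_i)_{(1)}\psi_E=(\psi_E)_{(1)}\omega_i$ equals $\frac12\psi_E$ if $i\in E$, and $0$ otherwise. Also, $(\omega_i)_{(3)}\psi_E=(\psi_E)_{(3)}\omega_i=0$.
\item $(\psi_E)_{(1)}\psi_E=2\sum_{i\in E}\omega_i$ and $(\psi_E)_{(3)}\psi_E=\vac$.
\item If $|E\cap E'|\leq1$, then $(\psi_E)_{(m)}\psi_{E'}=0$ for all $m\geq1$.
\end{enumerate}
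\end{lemma}

\begin{proof}
Part (1) restates that the $\omega_i$ commute and have central charge $\frac12$. For (2), note that $\psi_E$ is primary for $\omega_i$, of weight $\frac12$ or $0$, and apply \eqref{eq:skew}. Next,
\[
\psi_i(z)\psi_i(-\tfrac12)\vac=z^{-1}\bigl(\vac+2z^2\omega_i+O(z^3)\bigr).
\]
Grouping the factors of $Y(\psi_E,z)\psi_E$ by their indices takes six transpositions. Hence
\[
Y(\psi_E,z)\psi_E=z^{-4}\vac+2z^{-2}\sum_{i\in E}\omega_i+O(z^{-1}),
\]
which is (3). In $Y(\psi_E,z)\psi_{E'}$, each common index contributes at most a simple pole and the other indices contribute none. This gives (4).
\end{proof}

In terms of the currents $J_{ij}=\psi_i(-\frac12)\psi_j(-\frac12)\vac$, we have $\psi_E=(J_{ij})_{(-1)}J_{kl}$ and $(J_{ij})_{(-1)}J_{ij}=-2(\omega_i+\omega_j)$. For $n\geq3$, all linear combinations of the $\omega_i$ and the $\psi_E$ are thus quadratic in the currents.

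\section{Semi-conformal vectors from configurations}\label{sec:config}

In this section and the next, $\FF$ denotes either $\RR$ or $\CC$.

\subsection{Balanced configurations}

\begin{defin}
A \emph{configuration} over $\FF$ consists of a finite set $I$ of \emph{points}, a set $\cE$ of four-element subsets of $I$ called \emph{blocks}, and \emph{labels} $b_i\in\FF$ for $i\in I$, such that:
\begin{enumerate}
\item Two distinct blocks have at most one point in common.
\item $\sum_{i\in E}b_i=0$ for every block $E$.
\end{enumerate}
A \emph{weighting} is a function $t\colon\cE\to\FF$, and its \emph{load} at a point $i$ is $\sum_{E\ni i}t_E$. A weighted configuration is \emph{balanced} if the load at every point $i$ is $1-b_i^2$. It is \emph{positive} if $\FF=\RR$ and every weight is positive.
\end{defin}

\begin{prop}\label{prop:virasoro}
Given a balanced configuration with $n$ points, order the points and choose a square root of each weight. Then
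\begin{equation}\label{eq:e}
e=\frac12\sum_{i\in I}(1+b_i)\,\omega_i+\frac12\sum_{E\in\cE}\sqrt{t_E}\,\psi_E
\end{equation}
is a semi-conformal vector of $\V(n)$, with central charge
\begin{equation}\label{eq:c}
c(e)=\frac n4+\frac14\sum_{i\in I}b_i.
\end{equation}
If the configuration is positive, then $e$ is unitary.
\end{prop}

\begin{proof}
Put $a_i=\frac12(1+b_i)$ and $g_E=\frac12\sqrt{t_E}$. The hypotheses read
\[
\sum_{i\in E}a_i=2\quad(E\in\cE),\qquad a_i^2+\sum_{E\ni i}g_E^2=a_i\quad(i\in I).
\]
By Lemma~\ref{lem:products},
\[
e_{(1)}e=2\sum_i\Bigl(a_i^2+\sum_{E\ni i}g_E^2\Bigr)\omega_i+\sum_Eg_E\Bigl(\sum_{i\in E}a_i\Bigr)\psi_E=2e.
\]
As $L_1e=0$, Lemma~\ref{lem:idempotent} shows that $e$ is semi-conformal. Each block has four points, so
\[
\frac{c(e)}2=\frac14\sum_ia_i^2+\sum_Eg_E^2=\frac14\sum_i\Bigl(a_i^2+\sum_{E\ni i}g_E^2\Bigr)=\frac14\sum_ia_i.
\]
This is \eqref{eq:c}. In the positive case, all coefficients in \eqref{eq:e} are real, and unitarity follows from \eqref{eq:hermitian}.
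\end{proof}

We call \eqref{eq:c} the central charge of the configuration. A disjoint union of balanced configurations is balanced, it is positive if its parts are, and the central charges add.

\subsection{Examples}

\begin{example}\label{ex:point}
A single point with label $\pm1$ and no blocks is a positive balanced configuration. Its central charge is $\frac12$ for the label $1$ and $0$ for the label $-1$. A single block of weight $1$ with all labels $0$ has central charge $1$. The two choices of square root give the Sugawara vectors of the two ideals of $\so_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
\end{example}

\begin{example}
Take as points the four vertices and the six edges of a tetrahedron. Each vertex forms a block together with its three edges. Label the vertices by $x=\pm3/\sqrt{17}$ and the edges by $-x/3$, and give every block the weight $\frac8{17}$. The loads are $\frac8{17}=1-x^2$ and $\frac{16}{17}=1-x^2/9$. We obtain unitary semi-conformal vectors of $\V(10)$ with
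\[
c=\frac52\pm\frac3{2\sqrt{17}}.
\]
\end{example}

\begin{example}\label{ex:negative}
Take ten blocks that pass through one point and are otherwise disjoint. Label the common point by $9$ and the other thirty points by $-3$, and give every block the weight $-8$. The loads are $-80=1-9^2$ and $-8=1-3^2$. This configuration is balanced, though not positive, and
\[
c=\frac{31+9-90}4=-\frac{25}2.
\]
\end{example}

\section{The Dehn invariant}\label{sec:dehn}

Let $U=\{x\in\FF:|x|<1\}$. We regard $\FF\otimes_\QQ\FF$ as an $\FF$-vector space through its first factor. The \emph{Dehn invariant} of a list $b_1,\dots,b_m$ of elements of $\FF$ is
\[
\Delta(b_1,\dots,b_m)=\sum_{j=1}^m(1-b_j^2)\otimes b_j\in\FF\otimes_\QQ\FF.
\]
It does not change if we append a zero, or a pair $\{x,-x\}$, to the list.

\subsection{Prescribing loads}

We first ignore positivity and the relation between loads and labels. Let $\FF[U]$ be the $\FF$-vector space with basis $\{[x]:x\in U\}$. By a \emph{quadruple} we mean an element $[x_1]+[x_2]+[x_3]+[x_4]$ of $\FF[U]$ with $x_1+x_2+x_3+x_4=0$. Repetitions are allowed.

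\begin{lemma}\label{lem:quadruples}
Let $w_j\in\FF$ and $b_j\in U$ be finitely many numbers with $\sum_jw_j\otimes b_j=0$. Then $\sum_jw_j[b_j]$ is an $\FF$-linear combination of quadruples.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $\FF[U]$ by the span of the quadruples, and let $\phi(x)$ be the class of $[x]$. The quadruples
\[
4[0],\qquad[x]+[-x]+2[0],\qquad[x]+[y]+[-x-y]+[0]
\]
show that $\phi(x+y)=\phi(x)+\phi(y)$ whenever $x$, $y$ and $x+y$ lie in $U$. Since $U$ is convex, it follows that $\phi(x)=N\phi(x/N)$ for all $x\in U$ and all integers $N\geq1$.

For $x\in\FF$, define $\Phi(x)=N\phi(x/N)$, where $N>|x|$ is an integer. Two choices $N$ and $N'$ give the same value, as one sees by comparing both with $NN'$. The map $\Phi\colon\FF\to M$ extends $\phi$. It is additive, hence $\QQ$-linear. It therefore induces a map $\FF\otimes_\QQ\FF\to M$ that sends $w\otimes x$ to $w\Phi(x)$. Applying this map to the given relation yields $\sum_jw_j\phi(b_j)=0$.
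\end{proof}

\begin{lemma}\label{lem:loads}
Let $J$ be a finite set, and let $b_j\in U$ and $w_j\in\FF$, for $j\in J$, satisfy $\sum_jw_j\otimes b_j=0$. Then there is a weighted configuration with the following properties:
\begin{enumerate}
\item Its set of points contains $J$, the point $j\in J$ has label $b_j$, and all labels lie in $U$.
\item No block contains two points of $J$.
\item The load is $w_j$ at $j\in J$ and is $0$ at every other point.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quadruples}, we may write
\begin{equation}\label{eq:combination}
\sum_jw_j[b_j]=\sum_rs_r\bigl([x_{r1}]+[x_{r2}]+[x_{r3}]+[x_{r4}]\bigr),\qquad\sum_{a=1}^4x_{ra}=0.
\end{equation}
The configuration is built in three steps.

\emph{Step 1.} For each $r$, add four new points $(r,a)$ with labels $x_{ra}$, and let them form a block of weight $s_r$. Let $I_1$ be the union of $J$ and these points. Define $d\colon I_1\to\FF$ by $d(j)=w_j$ and $d(r,a)=-s_r$. Thus $d(i)$ is the load that is still missing at $i$. Comparing coefficients of $[x]$ in \eqref{eq:combination} gives
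\begin{equation}\label{eq:classes}
\sum_{i\in I_1,\ b_i=x}d(i)=0\qquad\text{for every }x\in U.
\end{equation}

\emph{Step 2.} For each label $x$ that occurs on $I_1$, add one new point $h_x$ with label $-x$. For each $i\in I_1$, add two new points $y_i$ and $y_i'$ with label $0$, and add the block $\{i,h_{b_i},y_i,y_i'\}$ with weight $d(i)$. Every point of $I_1$ now has the required load. By \eqref{eq:classes}, each $h_x$ has load $0$. The points $y_i$ and $y_i'$ have load $d(i)$.

\emph{Step 3.} The projective plane of order $3$ has $13$ points and $13$ lines. Each line has four points, each point is on four lines, and two points lie on exactly one line. For each point $y$ of the form $y_i$ or $y_i'$, attach a separate copy of this plane, made of $y$ and twelve new points with label $0$. Take its lines as blocks. Give the four lines through $y$ the weight $-d(i)/4$ and the other nine lines the weight $d(i)/12$. This cancels the load at $y$. Each new point lies on one line through $y$ and on three other lines, so its load is $-d(i)/4+3d(i)/12=0$.

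The labels in every block sum to zero. It remains to check the intersections. The blocks of Step 1 are pairwise disjoint. A block of Step 2 contains exactly one point of $I_1$, and two blocks of Step 2 can only share a point $h_x$. Each plane meets the rest of the configuration in the single point $y$, and two of its lines meet in one point. We therefore have a configuration. Only the blocks of Step 2 meet $J$, which gives (2).
\end{proof}

\subsection{Completing a list of labels}

The weights in Lemma~\ref{lem:loads} have both signs. To obtain a positive configuration, we divide them among many copies and use them as a small perturbation of a positive solution.

\begin{thm}\label{thm:dehn}
For $b_1,\dots,b_m\in U$, the following are equivalent:
\begin{enumerate}
\item $\Delta(b_1,\dots,b_m)=0$.
\item There is a balanced configuration over $\FF$ whose list of labels consists of $b_1,\dots,b_m$ and an even number of pairs $\{x,-x\}$.
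\end{enumerate}
If these conditions hold and $\FF=\RR$, then the configuration can be chosen to be positive.
\end{thm}

\begin{proof}
In any balanced configuration,
\[
\sum_i(1-b_i^2)\otimes b_i=\sum_i\sum_{E\ni i}t_E\otimes b_i=\sum_Et_E\otimes\sum_{i\in E}b_i=0.
\]
The pairs contribute nothing to this sum, so (2) implies (1).

Assume (1), and put $w_j=1-b_j^2$. Let $J$ consist of three points $u_j$, $v_j$, $v_j'$ for each $j$, with labels $-b_j$, $0$, $0$. Prescribe the load $w_j$ at all three. The hypothesis of Lemma~\ref{lem:loads} holds because $\sum_jw_j\otimes(-b_j)=0$. Let $(I,\cE)$ be the configuration that this lemma provides. Denote its labels by $\beta_i\in U$ and its weights by $s_E$. Let $\deg i$ be the number of blocks through $i$.

We next form a configuration $\mathcal H$ on $I\times\{1,2,3,4\}$. The point $(i,a)$ has label $\beta_i$ if $a\in\{1,2\}$ and label $-\beta_i$ if $a\in\{3,4\}$. The blocks are the sets $E\times\{a\}$, for $E\in\cE$, and the sets $\{i\}\times\{1,2,3,4\}$, for $i\in I$. The labels in each block sum to zero, and two distinct blocks share at most one point. Fix a real number $\eta>0$ and an integer $K\geq1$, and define weights by
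\begin{equation}\label{eq:weights}
\begin{aligned}
E\times\{1\}&\longmapsto\eta-s_E/K,\\
E\times\{a\}&\longmapsto\eta\qquad(a=2,3,4),\\
\{i\}\times\{1,2,3,4\}&\longmapsto1-\beta_i^2-\eta\deg i.
\end{aligned}
\end{equation}
Without the terms $s_E/K$, this weighting would be balanced. By Lemma~\ref{lem:loads}(3), these terms lower the load by $w_j/K$ at each of $(u_j,1)$, $(v_j,1)$ and $(v_j',1)$, and they change no other load.

Now take $K$ disjoint copies of $\mathcal H$ with these weights, together with $m$ further points $p_1,\dots,p_m$ with labels $b_1,\dots,b_m$. For each $j$ and each copy of $\mathcal H$, add the block
\[
\{p_j,\,(u_j,1),\,(v_j,1),\,(v_j',1)\}\qquad\text{with weight }w_j/K.
\]
Its labels sum to zero. Two of these blocks can only share a point $p_j$. By Lemma~\ref{lem:loads}(2), such a block meets each block $E\times\{1\}$ in at most one point, and it clearly meets the other blocks of $\mathcal H$ in at most one point. The result is thus a configuration.

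The new blocks restore the missing loads, and they give $p_j$ the load $K\cdot w_j/K=1-b_j^2$. The configuration is therefore balanced. Its labels are $b_1,\dots,b_m$ and $2K|I|$ pairs of opposite numbers. This proves (2), for any choice of $\eta$ and $K$.

Finally, let $\FF=\RR$. Then $w_j>0$ and $1-\beta_i^2>0$. Choose $\eta>0$ such that $\eta\deg i<1-\beta_i^2$ for all $i\in I$. Then choose $K$ such that $|s_E|<K\eta$ for all $E\in\cE$. The weights \eqref{eq:weights} and the weights $w_j/K$ are then all positive.
\end{proof}

\section{Central charges}\label{sec:charges}

\subsection{Solving the Dehn equation in a number field}

\begin{prop}\label{prop:field}
Let $F\subset\CC$ be a number field and let $\delta\in F$. There are $b_1,\dots,b_m\in F$, all of modulus less than $1$, such that
\[
\sum_jb_j=\delta\qquad\text{and}\qquad\sum_j(1-b_j^2)\otimes b_j=0\quad\text{in }F\otimes_\QQ F.
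\]
\end{prop}

\begin{proof}
We first show that the tensors $x^2\otimes x$, for $x\in F$, span $F\otimes_\QQ F$ over $\QQ$. Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $F$ in $\CC$. The maps $x\otimes y\mapsto\sigma_k(x)\sigma_l(y)$ form a $\CC$-basis of $\Hom_\QQ(F\otimes_\QQ F,\CC)$. A functional that vanishes on every $x^2\otimes x$ therefore has coordinates $\mu_{kl}$ satisfying
\[
\sum_{k,l}\mu_{kl}\,\sigma_k(x)^2\sigma_l(x)=0\qquad\text{for all }x\in F.
\]
The image of $(\sigma_1,\dots,\sigma_d)\colon F\to\CC^d$ is the $\QQ$-span of a basis of $\CC^d$, so it is Zariski dense. Hence the polynomial $\sum_{k,l}\mu_{kl}X_k^2X_l$ is zero. Distinct ordered pairs $(k,l)$ give distinct monomials $X_k^2X_l$. All the $\mu_{kl}$ thus vanish, which proves the claim.

Put $\pi(b)=(b,b^2\otimes b)\in F\oplus(F\otimes_\QQ F)$. Let $A$ be the additive subgroup generated by the $\pi(b)$ with $b\in F$ and $|b|<1$. For $x\in F$ and any integer $N>2|x|$, the group $A$ contains
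\[
8\pi\Bigl(\frac xN\Bigr)-\pi\Bigl(\frac{2x}N\Bigr)=\Bigl(\frac6N\,x,\,0\Bigr)
\qquad\text{and}\qquad
\pi\Bigl(\frac{2x}N\Bigr)-2\pi\Bigl(\frac xN\Bigr)=\Bigl(0,\,\frac6{N^3}\,x^2\otimes x\Bigr).
\]
As $N$ varies, the numbers $6/N$ generate the additive group $\QQ$, and so do the numbers $6/N^3$. Thus $A$ contains $\QQ x\oplus\QQ(x^2\otimes x)$ for every $x\in F$. By the first paragraph, $A=F\oplus(F\otimes_\QQ F)$.

In particular, $(\delta,1\otimes\delta)\in A$. Since $\pi(-b)=-\pi(b)$, this element is a sum $\pi(b_1)+\dots+\pi(b_m)$ with $|b_j|<1$. The first component gives $\sum_jb_j=\delta$. The second gives $\sum_jb_j^2\otimes b_j=1\otimes\delta=\sum_j1\otimes b_j$.
\end{proof}

\begin{example}
The spanning argument can be made explicit. The span of the tensors $x^2\otimes x$ contains
\[
S(x,y)=x^2\otimes y+2xy\otimes x=\tfrac12(x+y)^2\otimes(x+y)-\tfrac12(x-y)^2\otimes(x-y)-y^2\otimes y.
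\]
For $\theta=\sqrt[3]2$, the relation that is needed is
\[
S(1,\theta)-S(\theta^2,1)+2S(\theta,\theta^2)=9\,(1\otimes\theta).
\]
\end{example}

\subsection{Proofs of the main theorems}

\begin{cor}\label{cor:shift}
For every algebraic number $\gamma$, there is a balanced configuration with central charge in $\gamma+\ZZ$. If $\gamma$ is real, then it can be chosen to be positive.
\end{cor}

\begin{proof}
Let $\FF=\RR$ if $\gamma$ is real, and let $\FF=\CC$ otherwise. Apply Proposition~\ref{prop:field} with $F=\QQ(\gamma)\subset\FF$ and $\delta=4\gamma$. Append zeros to the resulting list until its length $m$ is divisible by $4$. Theorem~\ref{thm:dehn} then gives a balanced configuration, positive if $\FF=\RR$, whose labels sum to $4\gamma$ and whose number $n$ of points is divisible by $4$. By \eqref{eq:c}, its central charge is $\gamma+n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
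If $\gamma+N$ is the central charge of a semi-conformal vector of $\V(n)$, then $\gamma$ is algebraic by Proposition~\ref{prop:algebraic}. Conversely, let $\gamma$ be real and algebraic. Corollary~\ref{cor:shift} gives a positive balanced configuration with central charge $\gamma+N_0$, where $N_0\in\ZZ$. For $N\geq N_0$, adjoin $2(N-N_0)$ isolated points with label $1$, as in Example~\ref{ex:point}. Proposition~\ref{prop:virasoro} now gives a unitary semi-conformal vector of central charge $\gamma+N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We noted in Section~\ref{sec:fermions} that $\V(n)$ belongs to the class in (3), so (2) implies (3). Proposition~\ref{prop:algebraic} shows that (3) implies (1).

Let $c$ be algebraic. Corollary~\ref{cor:shift} gives a balanced configuration with central charge $c+N_0$, where $N_0\in\ZZ$. Choose an integer $r\geq0$ with $25r\geq2N_0$. Adjoin $r$ copies of Example~\ref{ex:negative} and $25r-2N_0$ isolated points with label $1$. The central charge becomes
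\[
c+N_0-\frac{25r}2+\frac{25r-2N_0}2=c,
\]
and Proposition~\ref{prop:virasoro} gives (2).
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:fields}
Every number field $F\subset\RR$ is of the form $\QQ(c(e))$, for a unitary semi-conformal vector $e$ of some $\V(n)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:unitary} to a primitive element of $F$.
\end{proof}

\begin{cor}
Theorems~\ref{thm:complex} and~\ref{thm:unitary} remain true if the algebras $\V(n)$ are replaced by the holomorphic vertex operator algebras of the even unimodular lattices $D_{8r}^+$, for $r\geq1$.
\end{cor}

\begin{proof}
Adjoining isolated points with label $-1$ does not change the central charge, so we may assume that $n=16r$. By the boson-fermion correspondence, $\V(16r)$ is the lattice vertex operator algebra of $D_{8r}$ \cite{Kac}. It is a unitary subalgebra of the lattice vertex operator algebra of $D_{8r}^+$, with the same conformal vector (see \cite{DL} for the unitary structures). This gives existence. Necessity follows from Proposition~\ref{prop:algebraic}.
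\end{proof}

\begin{remark}
The conformal weights of our solutions need not be algebraic. For $e$ as in \eqref{eq:e}, the vector $\psi_i(-\frac12)\vac$ is an eigenvector of $L^e_0$ with eigenvalue $\frac14(1+b_i)$. Indeed, its image under $(\psi_E)_{(1)}$ has weight $\frac12$ and is odd in at least three of the fermions, so it vanishes. In the proof of Corollary~\ref{cor:shift}, we may append any pairs $\{x,-x\}$ with $-1<x<1$ to the list. The unitary vector in Theorem~\ref{thm:unitary} can therefore be chosen, for $N$ large, so that the spectrum of $L^e_0$ on $\Fer(n)$ contains any given finite subset of $(0,\frac12)$.
\end{remark}

\begin{remark}\label{rem:finite}
Our construction cannot realize all classes modulo $\ZZ$ by unitary vectors of bounded central charge. To see this, consider a positive balanced configuration with central charge at most $C$. The numbers $a_i=\frac12(1+b_i)$ lie in $[0,1]$ and have sum at most $2C$. Hence at most $6C$ points have $a_i\geq\frac13$. Every block contains two such points, because its $a_i$ sum to $2$. Two points lie in at most one block, so there are at most $18C^2$ blocks.

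A point that lies in no block has $a_i\in\{0,1\}$. After discarding those with $a_i=0$, the number $n$ of points is therefore bounded in terms of $C$. For fixed $n$, the central charges of the semi-conformal vectors of $\V(n)$ form a constructible subset of $\CC$ that is contained in $\Qbar$, so they are finite in number. Positive balanced configurations thus give only finitely many central charges below any bound. Deciding whether the set of all unitary central charges is dense in some interval will need other methods.
\end{remark}

\end{document}
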